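\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dif}{\mathrm{d}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\swap}{\mathrm{swap}}
\newcommand{\hot}{\mathrm{h}}
\newcommand{\cold}{\mathrm{c}}

\title{Non-Reversible Parallel Tempering without Efficient Local
Exploration: Decay Rates and Round Trips}
\author{Claude}
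\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Parallel tempering is commonly run by attempting the even and the odd
exchanges in strict alternation. This non-reversible scheme is expected to
equilibrate $N$ temperatures in order $N$ rounds, against $N^2$ when the
exchanges are chosen at random. Existing analyses obtain the speed-up in an
idealised model, efficient local exploration, in which every local move
produces an independent energy. We prove it without this hypothesis. Suppose
that the local kernels have a gap $\gamma$ inside each mode, and a global gap
$\gamma$ at the highest temperature. Then the inverse of the $L^2$ decay rate
of the whole chain is at most $N\Lambda+(N+\Lambda^2)/\gamma$, up to a factor
that depends only on the weights of the modes. Here $\Lambda/N$ bounds the
rejection probability, in root mean square, given the modes. The energy may
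be unbounded and may have different laws in different modes. Each of the
three terms is necessary, and for finitely many modes the mixing time is also
linear in $N$ up to logarithms. Finally, when the energy relaxes at a
positive rate, we prove the round-trip formula on which the tuning of the
scheme is based, with an explicit error that vanishes as the ladder is
refined.
\end{abstract}

\section{Introduction}

Parallel tempering \cite{geyer,hukushima} samples a multimodal law by running
one Markov chain at each of $N$ temperatures and letting neighbouring chains
exchange their configurations. In one round it is possible to attempt all the
exchanges $(i,i+1)$ with $i$ even, or all those with $i$ odd. If the parity is
drawn at random, a replica diffuses along the ladder and needs order $N^2$
rounds to cross it. If the parity alternates, as proposed in \cite{okabe}, a
replica keeps its direction until one of its exchanges is rejected. The second
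rule is known as the deterministic even--odd scheme, or \emph{non-reversible
parallel tempering}, and it performs markedly better in simulations
\cite{lingenheil,syed}. This paper proves that it relaxes in order $N$ rounds,
under hypotheses of the kind used in the reversible theory, and determines how
the rate depends on the rejections and on the local kernels.

Our starting point is the work of D\'iaz-P\'erez and Mulet \cite{diaz}, who
compare the \emph{swapping} description of the algorithm, which follows the
temperatures, with the \emph{switching} description, which follows the
replicas. They show that exchange rules preserving the target have the same
fast-exchange limit, so that any gain from non-reversibility must be sought at
finite rate. They also observe that the relaxation of the replica labels, on
which round-trip diagnostics rest, need not reflect the decay rate of the
swapping process.

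What is known about the gain has been obtained through the labels. Syed,
Bouchard-C\^ot\'e, Deligiannidis and Doucet \cite{syed} compute the rate of
round trips and show that it stays positive as $N\to\infty$. Surjanovic, Syed,
Bouchard-C\^ot\'e and Campbell \cite{surjanovic} prove that the marginal at
the lowest temperature mixes in a time linear in $N$; see also
\cite{robertsrosenthal}. The results of \cite{surjanovic,syed} assume
\emph{efficient local exploration}: the energy after a local move is
independent of the energy before it. The level of a replica then becomes a
persistent random walk, as in \cite{dhn}, and the interaction between the
replicas disappears. Both papers present this hypothesis as a model that is
not expected to hold exactly. It cannot always be approached by longer local
runs either, since in its strong form it forces the energy to have the same
law in all the modes that the local kernel cannot leave. The spectral gap
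bounds that allow for genuinely local kernels
\cite{leeshen,madraszheng,rudzis,son,woodard} concern reversible schemes. To
our knowledge, the speed-up has not been proved for such kernels.

We establish three results. The first bounds the decay rate of the swapping
chain. Let $\gamma$ be a lower bound on the gaps of the local kernels inside
the modes and on the global gap at the highest temperature. Let
$\Lambda/N\le\frac12$ bound the root mean square of the rejection probability
of each exchange, given the two modes involved. Then the kernel $P_t$ of $t$
rounds and the product $\pi$ of the targets satisfy
\begin{equation}\label{eq:intro-main}
\|P_tf-\pi(f)\|_{L^2(\pi)}\le C\sqrt N\,e^{-t/T}\,\|f\|_{L^2(\pi)},
\qquad
T\le CDe^{C\ell}\Bigl(N\Lambda+\frac{N+\Lambda^2}{\gamma}\Bigr)
\end{equation}
(Theorem~\ref{thm:decay}). The constant $C$ is universal. The numbers $D$ and
$\ell$ measure the growth and the variation of the weights of the modes along
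the ladder, and $D=1$, $\ell=0$ when the weights do not depend on the
temperature. The term $N\Lambda$ corresponds to the time found in
\cite{surjanovic}, and the other two are the price of imperfect local moves.
With finitely many modes, the mixing time of the whole chain is at most of
order $T\log^2N$, after a local burn-in (Theorem~\ref{thm:mixing}).

The second result concerns the switching description. Let $r_i$ be the mean
rejection probability of the $i$-th exchange and $R=1+\sum_ir_i/(1-r_i)$. Under
efficient local exploration the round-trip rate is $\varrho=1/(2R)$
\cite{syed}. If the energy merely relaxes at a positive rate, we show that
\begin{equation}\label{eq:intro-trips}
\bigl(\sqrt{R+\mathcal E}-\sqrt{\mathcal E}\bigr)^2\le\frac1{2\varrho}
\le\bigl(\sqrt{R+\mathcal E}+\sqrt{\mathcal E}\bigr)^2
\end{equation}
(Theorem~\ref{thm:trips}). The error $\mathcal E$ is explicit, and it is
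$O(1/N)$ for a fixed model on a uniform ladder. This accounts for the
observation in \cite{syed} that the predictions of the idealised model are
approached as $N$ grows, even when its hypothesis is violated.

The third result consists of lower bounds. The scheme with random parity needs
order $N^2$ rounds as soon as the colder half of the ladder has a bottleneck
(Proposition~\ref{prop:reversible}), so the speed-up is real. A Gaussian
benchmark shows that none of the three terms in \eqref{eq:intro-main} can be
removed (Proposition~\ref{prop:sharp}).

Speed-ups of this type are familiar for lifted Markov processes
\cite{clp,dhn,eberle}. The difficulty here is that the $N$ replicas interact
through every acceptance decision, and that all functions of $N$ variables
must be controlled. When no exchange is rejected, the replicas circulate on
what \cite{syed} calls a conveyor belt. We assign to each position on the belt
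a weight that decreases in the direction of motion, as in the Lyapunov
functions for one-dimensional hyperbolic systems \cite{bastin}, and we use
products of these weights on the Hoeffding decomposition
\cite{efronstein,hoeffding} of $L^2(\pi)$. The central estimate says that a
single exchange is an exact contraction for the resulting norms, so that it
can be tensorised. An average over the strength of the weights then brings us
back to $L^2(\pi)$ at a polynomial cost.

Section~\ref{sec:decay} defines the chain and proves the bound on its decay
rate. Round trips are the subject of Section~\ref{sec:trips}, and the lower
bounds that of Section~\ref{sec:bench}. The appendices contain the remaining
proofs.

\medskip\noindent\textit{Notation.} We put $[N]:=\{1,\dots,N\}$ and
$\tau(x,y):=(y,x)$. The letters $C$ and $c$ denote positive universal
constants that may change from line to line. The norm and the inner product of
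the $L^2$ space under consideration are $\|\cdot\|$ and
$\langle\cdot,\cdot\rangle$, and $L^2_0$ is its subspace of centred functions.
For an operator $P$, we write $P^*$ for the adjoint and $\|P\|_0$ for the norm
on $L^2_0$.

\section{Non-reversible swapping and its decay rate}\label{sec:decay}

Let $N\ge2$, and let $\pi_1,\dots,\pi_N$ be probabilities on a measurable
space $E$, with positive densities $h_1,\dots,h_N$ with respect to a
$\sigma$-finite measure. We call $i\in[N]$ a \emph{level}, level $1$ being the
hottest. Each level has a \emph{local kernel} $K_i$, a Markov kernel that
preserves $\pi_i$. We set $\pi:=\bigotimes_i\pi_i$ and $K:=\bigotimes_iK_i$.
The acceptance and rejection probabilities of the $i$-th exchange are
\[
\alpha_i(x,y):=1\wedge\frac{h_i(y)h_{i+1}(x)}{h_i(x)h_{i+1}(y)},
\qquad \omega_i:=1-\alpha_i,\qquad i\in[N-1].
\]

\begin{definition}[Non-reversible swapping chain]\label{def:chain}
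In round $t=1,2,\dots$ the configuration $\mathbf x\in E^N$ is first moved by
$K$. Then, independently for every $i\in[N-1]$ with $i\equiv t\pmod2$, its
coordinates $i$ and $i+1$ are exchanged with probability
$\alpha_i(x^i,x^{i+1})$. A level that belongs to none of these pairs, which
can only be $1$ or $N$, is \emph{idle} in round $t$.
\end{definition}

Let $S_t$ be the kernel of the exchanges of round $t$. By detailed balance it
is a self-adjoint contraction of $L^2(\pi)$. The kernel of the first $t$
rounds is $P_t:=KS_1KS_2\cdots KS_t$. Following \cite{diaz}, we denote by
$\lambda_\swap$ the \emph{best decay rate}, that is, the supremum of the
$\lambda$ for which $e^{\lambda t}\|P_t\|_0$ is bounded.

\subsection{Assumptions}

The \emph{modes} are described by a sub-$\sigma$-algebra $\MM$ on $E$,
typically generated by a finite partition. Let $Q_i$ be the conditional
expectation given $\MM$ under $\pi_i$, and let
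\[
\delta_i:=\bigl\|\EE_{\pi_i\otimes\pi_{i+1}}
[\,\omega_i^2\mid\MM\otimes\MM\,]\bigr\|_\infty^{1/2}.
\]

\begin{assumption}[Mixing inside the modes]\label{ass:main}
There is $\gamma\in(0,1]$ such that the following hold.
\begin{enumerate}
\item[(M1)] \emph{Local gap.} For every $i$ and every $f\in L^2(\pi_i)$, both
$\|K_if\|^2$ and $\|K_i^*f\|^2$ are at most $\|f\|^2-\gamma\|f-Q_if\|^2$.
\item[(M2)] \emph{Global gap at the hottest level.} $\|K_1\|_0^2\le1-\gamma$.
\item[(M3)] \emph{Overlap.} $\delta_i\le\frac12$ for every $i\in[N-1]$.
\end{enumerate}
\end{assumption}

This assumption is in force throughout the section. If $K_i$ is reversible and
non-negative definite, then $\|f\|^2-\|K_if\|^2\ge\langle f,(I-K_i)f\rangle$.
Hence (M1) holds when the restrictions of $K_i$ to the cells of the partition
have spectral gap at least $\gamma$, which is the local hypothesis of
\cite{leeshen,woodard}. The kernels are allowed, but not required, to move
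between modes at the levels $i\ge2$. If $\MM$ is the whole $\sigma$-algebra,
(M1) is automatic.

Let $\rho_i$ be the density of $\pi_{i+1}$ with respect to $\pi_i$ on $\MM$.
For a partition, it is the ratio of the weights of a mode at two consecutive
levels. We set
\begin{equation}\label{eq:constants}
\kappa_i:=\|\rho_i\|_\infty-1,\qquad
\chi_i:=\|\rho_i-1\|_{L^2(\pi_i)},\qquad
D:=\prod_{i<N}(1+\kappa_i),\qquad
\ell:=\sum_{i<N}\chi_i,
\end{equation}
and $b_i:=\delta_i+\delta_i^2/\gamma$. Growth factors such as $1+\kappa_i$
also appear in the analysis of sequential Monte Carlo \cite{paulin,schweizer}.

\begin{lemma}\label{lem:weights}
\begin{enumerate}
\item[\textup{(i)}] One has $\frac12\le\rho_i\le2$ and
$|\rho_i-1|\le2\delta_i$. In particular $\log D$ and $\ell$ are at most
$2\sum_i\delta_i$.
\item[\textup{(ii)}] If $\MM$ is generated by a partition into $m$ modes, then
$\ell\le3\sqrt m\,(1+2\log D)$.
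\end{enumerate}
\end{lemma}

\begin{proof}
(i) The measure $\alpha_i\,\dif(\pi_i\otimes\pi_{i+1})$ is invariant under
$\tau$. Its restriction to $\MM\otimes\MM$ gives
$\bar\alpha(x,y)\rho_i(y)=\bar\alpha(y,x)\rho_i(x)$ almost everywhere, where
$\bar\alpha$ is the conditional expectation of $\alpha_i$. Since
$1-\delta_i\le\bar\alpha\le1$, we obtain $(1-\delta_i)\rho_i(y)\le\rho_i(x)$.
Integrating in either variable against $\pi_i$ yields
$1-\delta_i\le\rho_i\le(1-\delta_i)^{-1}$.

(ii) Let $w_{ik}$ be the weight of mode $k$ under $\pi_i$ and
$d_{ik}:=\sqrt{w_{i+1,k}}-\sqrt{w_{ik}}$. By (i),
$\chi_i\le3\|\sqrt{\rho_i}-1\|\le3\sum_k|d_{ik}|$. Moreover
$\sum_i|d_{ik}|\le\sqrt{w_{1k}}+2\sum_i(d_{ik})_+$ and
$2(d_{ik})_+\le\kappa_i\sqrt{w_{ik}}$. The claim follows from
$\sum_k\sqrt{w_{ik}}\le\sqrt m$ and $\kappa_i\le2\log(1+\kappa_i)$.
\end{proof}

For a bounded number of modes, $De^{C\ell}$ is therefore polynomial in $D$. In
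turn $D\le\mathfrak p^{-m}$, where
$\mathfrak p:=\min_k\prod_i(1\wedge w_{ik}/w_{i+1,k})$ is the persistence
constant of \cite{woodard}. In particular, modes whose weight becomes
exponentially small upon cooling are allowed.

\subsection{Weighted norms and a single exchange}

Every $f\in L^2(\pi)$ has an orthogonal decomposition
$f=\sum_{A\subset[N]}f_A$ with $f_A\in\bigotimes_{i\in A}L^2_0(\pi_i)$. For
$p\in\RR^N$ we put $p(A):=\sum_{i\in A}p(i)$ and
\begin{equation}\label{eq:norm}
\|f\|_p^2:=\sum_{A\subset[N]}e^{p(A)}\|f_A\|^2 .
\end{equation}
This is the Hilbert tensor product of the norms
$(\pi_i(f)^2+e^{p(i)}\Var_{\pi_i}f)^{1/2}$. A contraction of $L^2(\pi_i)$ that
fixes the constants and preserves $L^2_0(\pi_i)$ is a contraction for each of
them.

We first distribute the effect of a local move between the exchanges that
precede and follow it. Let
\[
B_i:=Q_i+e^{-\gamma/16}(I-Q_i),\qquad L_i:=B_i^{-2}K_iB_i^{-2}.
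\]
These operators and their adjoints fix the constants and preserve
$L^2_0(\pi_i)$.

\begin{lemma}\label{lem:factor}
Every $L_i$ is a contraction, and $\|L_1\|_0\le e^{-\gamma/4}$.
\end{lemma}

\begin{proof}
The number $2\langle g,K_if\rangle$ is bounded by $\|g\|^2+\|K_if\|^2$ and by
$\|K_i^*g\|^2+\|f\|^2$. Averaging the two bounds, and using (M1) and
$1-\gamma/2\le e^{-\gamma/4}$, gives
$2\langle g,K_if\rangle\le\|B_i^2f\|^2+\|B_i^2g\|^2$. This is the first
claim. The second follows from $\|B_1^{-2}\|\le e^{\gamma/8}$ and
$\|K_1\|_0\le e^{-\gamma/2}$.
\end{proof}

In the rest of this subsection we fix one pair $(i,i+1)$, drop the index $i$,
and work in $L^2(\mu\otimes\nu)$ with $\mu:=\pi_i$ and $\nu:=\pi_{i+1}$. The
exchange acts by
\begin{equation}\label{eq:S}
SF=F\circ\tau+\omega\,(F-F\circ\tau)=F-\alpha\,(F-F\circ\tau).
\end{equation}
We write $Q:=Q_i\otimes Q_{i+1}$ and $B:=B_i\otimes B_{i+1}$, and we split a
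function as $F=\bar F+\tilde F$ with $\bar F:=QF$. A \emph{function of the
modes} is one in the range of $Q$. By Lemma~\ref{lem:weights}\,(i), such a
function $V$ satisfies
\begin{equation}\label{eq:tau-bounded}
\|V\circ\tau\|\le\sqrt2\,\|V\|,\qquad
\|V\|_{L^2(\mu\otimes\mu)}\le\sqrt2\,\|V\| ,
\end{equation}
where the first bound uses the inequality $\rho(x)\le2\rho(y)$ from the proof
of that lemma. Given $F$, we put
\[
G:=BSBF,\qquad \Delta:=\|F\|^2-\|G\|^2\ge0 .
\]
The next lemma says that an exchange acts on the modes as the bare
transposition, up to an error controlled by the loss of norm $\Delta$.

\begin{lemma}\label{lem:transposition}
One has $\|\tilde F\|^2+\|\tilde G\|^2\le9\Delta/\gamma$ and
$\|\bar G-\bar F\circ\tau\|\le22\sqrt{b\Delta}$.
\end{lemma}

\begin{proof}
Let $F':=BF$ and $G':=SF'$, so that $G=BG'$, $QF'=\bar F$ and $QG'=\bar G$. Put
$d:=3\sqrt{\Delta/\gamma}$ and
\[
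\xi^2:=\|F'\|^2-\|G'\|^2=\int\alpha\omega\,(F'-F'\circ\tau)^2 ,
\]
where integrals are against $\mu\otimes\nu$. The equality is obtained by
integrating $S(F'^2)-(SF')^2$. The operator $B$ is the identity on the range of
$Q$ and has norm at most $e^{-\gamma/16}$ on its orthogonal complement, and
$1-e^{-\gamma/8}\ge\gamma/9$. Splitting $\Delta$ into the losses of the three
factors of $BSB$ gives
\begin{equation}\label{eq:losses}
\xi^2\le\Delta,\qquad \|\tilde F\|^2+\xi^2+\|\tilde G'\|^2\le d^2 .
\end{equation}
Since $\|\tilde G\|\le\|\tilde G'\|$, the first claim follows. Note also that
$\|\tilde F'\|\le\|\tilde F\|$.

Let $U:=\bar F-\bar F\circ\tau$. On functions of the modes, $QS$ acts as an
exchange with acceptance probability $\bar\alpha\ge\frac12$, so
\[
\|\bar F\|^2-\|QS\bar F\|^2=\int\bar\alpha\bar\omega\,U^2\ge\tfrac12\int\omega U^2 .
\]
As $QS$ is a contraction, $\mathcal N(f):=(\|f\|^2-\|QSf\|^2)^{1/2}$ is a
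seminorm bounded by $\|f\|$, and $\mathcal N(F')^2=\xi^2+\|\tilde G'\|^2$.
By \eqref{eq:losses},
$\mathcal N(\bar F)\le\mathcal N(F')+\|\tilde F'\|\le\sqrt2\,d$. Hence
$\|\omega U\|^2\le\int\omega U^2\le4d^2$.

Now write $\omega=\omega^2+\alpha\omega$ and use both forms of \eqref{eq:S} to
obtain
\[
G'-\bar F\circ\tau=\omega U+S\tilde F'
=\omega^2U+\alpha\omega\,(F'-F'\circ\tau)-\omega\,(\tilde F'-S\tilde F')+S\tilde F' .
\]
Let $V$ be a function of the modes with $\|V\|=1$. By the definition of
$\delta$ and \eqref{eq:tau-bounded},
\[
\|\omega V\|\le\delta,\qquad \|\sqrt\omega\,V\|\le\sqrt\delta,\qquad
\|\omega\,(V\circ\tau)\|\le\sqrt2\,\delta .
\]
The inner products of $V$ with the first three terms on the right are thus at
most $2\delta d$, $\sqrt\delta\,\xi$ and $2\delta d$ in modulus. Since
$\tilde F'$ is orthogonal to $V\circ\tau$, the last one is
\[
\langle\tilde F',SV\rangle=\langle\tilde F',\omega\,(V-V\circ\tau)\rangle
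\le(1+\sqrt2)\,\delta d .
\]
Taking the supremum over $V$ gives
$\|\bar G-\bar F\circ\tau\|\le\sqrt\delta\,\xi+7\delta d\le22\sqrt{b\Delta}$.
\end{proof}

In the orthogonal decomposition of $F$, let $F^\hot$ be the component that
depends only on the hotter coordinate $x$, and $F^\cold$ the one that depends
only on the colder coordinate $y$. These projections commute with $Q$.

\begin{lemma}\label{lem:flux}
Let $F$ be centred. With
$\mathcal R:=C\bigl(\chi\|F\|^2+\sqrt{b\Delta}\,\|F\|+\Delta/\gamma\bigr)$,
\begin{gather}
\|G^\cold\|^2\le(1+\kappa)\|F^\hot\|^2+\mathcal R,\qquad
\|F^\cold\|^2\le(1+\kappa)\|G^\hot\|^2+\mathcal R,\label{eq:flux}\\
\|F\|^2\le C\bigl(\|F-F^\cold\|^2+\|G-G^\cold\|^2+\Delta/\gamma\bigr).
\label{eq:coercive}
\end{gather}
\end{lemma}

\begin{proof}
Let $V$ be a function of the modes. Up to an additive constant,
$(V\circ\tau)^\cold(y)$ equals $\int V(y,z)\,\mu(\dif z)$, and hence also
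\[
V^\hot(y)+\int V(y,z)\,(1-\rho(z))\,\mu(\dif z).
\]
Since $\nu\le(1+\kappa)\mu$ on $\MM$, the Cauchy--Schwarz inequality and
\eqref{eq:tau-bounded} give
\[
\|(V\circ\tau)^\cold\|\le\sqrt{1+\kappa}\,\|V^\hot\|+2\chi\|V\| .
\]
We apply this to $V=\bar F$ and to $V=\bar F\circ\tau$. Together with
Lemma~\ref{lem:transposition}, it yields
\[
\|\bar G^\cold\|\le\sqrt{1+\kappa}\,\|\bar F^\hot\|+\epsilon,\qquad
\|\bar F^\cold\|\le\sqrt{1+\kappa}\,\|\bar G^\hot\|+\epsilon,\qquad
\epsilon:=C\bigl(\chi\|F\|+\sqrt{b\Delta}\bigr).
\]
For non-negative numbers, $a\le a'+\epsilon$ implies
$a^2\le a'^2+2a\epsilon$, and here $a\le\|F\|$ in both cases. Adding
$\|\tilde G^\cold\|^2$ and $\|\tilde F^\cold\|^2$ respectively, each at most
$9\Delta/\gamma$, proves \eqref{eq:flux}.

The function $\bar F^\cold\circ\tau$ depends only on $x$, so its colder
component vanishes. Thus
$\|(\bar F\circ\tau)^\cold\|\le\sqrt2\,\|F-F^\cold\|$ by
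\eqref{eq:tau-bounded}. Since $b\le1/\gamma$, Lemma~\ref{lem:transposition}
gives $\|G^\cold\|\le\sqrt2\,\|F-F^\cold\|+C\sqrt{\Delta/\gamma}$. Then
\eqref{eq:coercive} follows from
$\|F\|^2=\|G^\cold\|^2+\|G-G^\cold\|^2+\Delta$.
\end{proof}

We write $\|\cdot\|_{p,q}$ for the norm \eqref{eq:norm} on the pair, with
exponent $p$ on the hotter level and $q$ on the colder one.

\begin{proposition}[Contraction of one exchange]\label{prop:gate}
There are universal constants $C_0\ge1$ and $0<c_0\le\frac1{20}$ with the
following property. If $v,\lambda\ge0$ and
\begin{equation}\label{eq:admissible}
(1+\kappa)v+C_0\bigl(\chi v+bv^2+\lambda\bigr)\le\eta\le c_0\gamma,
\end{equation}
then $\|BSBF\|_{\lambda-\eta,\,\lambda+v}\le\|F\|_{\eta,-v}$ for every $F$.
\end{proposition}

\begin{proof}
The operator $BSB$ fixes the constants and preserves the centred functions,
and these two subspaces are orthogonal for all the norms. We may therefore
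take $F$ centred. Put $u:=(1+\kappa)v$ and $\zeta:=\eta-u$. The constants $C$
and $c$ below do not depend on $C_0$ or $c_0$.

Since $u\ge v$, the component that depends on both variables has weight at
most one in $\|\cdot\|_{-u,v}$ and at least one in $\|\cdot\|_{u,-v}$. Hence
\[
\begin{aligned}
\|G\|^2_{-u,v}-\|F\|^2_{u,-v}\le-\Delta
&+\bigl[(e^v-1)\|G^\cold\|^2-(e^u-1)\|F^\hot\|^2\bigr]\\
&+\bigl[(1-e^{-v})\|F^\cold\|^2-(1-e^{-u})\|G^\hot\|^2\bigr].
\end{aligned}
\]
By convexity $(1+\kappa)(e^v-1)\le e^u-1$. Differentiating in $v$ and using
$\kappa\le1$ shows that $(1+\kappa)(1-e^{-v})\le1-e^{-u}+\kappa v^2$. By
\eqref{eq:flux}, the two brackets add up to at most
$3v\mathcal R+\kappa v^2\|F\|^2$. We now use $\kappa\le2b$, $v\le c_0\gamma$
and $Cv\sqrt{b\Delta}\,\|F\|\le\frac14\Delta+C^2bv^2\|F\|^2$ to get
\begin{equation}\label{eq:step1}
\|G\|^2_{-u,v}-\|F\|^2_{u,-v}\le-\bigl(\tfrac34-Cc_0\bigr)\Delta
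+C(\chi v+bv^2)\|F\|^2 .
\end{equation}

Replacing $u$ by $\eta$ changes the weights of the components that depend on
$x$, and adding $\lambda$ multiplies each weight by at most $e^{2\lambda}$.
Thus
\[
\begin{aligned}
\|F\|^2_{\eta,-v}&\ge\|F\|^2_{u,-v}+\zeta\,\|F-F^\cold\|^2,\\
\|G\|^2_{\lambda-\eta,\lambda+v}&\le\|G\|^2_{-u,v}
-\tfrac12\zeta\,\|G-G^\cold\|^2+C\lambda\|F\|^2 .
\end{aligned}
\]
We combine these bounds with \eqref{eq:step1} and \eqref{eq:coercive}. Since
$C_0(\chi v+bv^2+\lambda)\le\zeta\le c_0\gamma$, the result is
\[
\|G\|^2_{\lambda-\eta,\lambda+v}-\|F\|^2_{\eta,-v}
\le-\bigl(\tfrac34-Cc_0\bigr)\Delta-\Bigl(c-\frac C{C_0}\Bigr)\zeta\,\|F\|^2 .
\]
The right-hand side is non-positive for $c_0$ small and $C_0$ large.
\end{proof}

\subsection{The decay rate}

We return to the whole ladder, and from now on $Q$, $B$ and $L$ denote the
tensor products of the $Q_i$, $B_i$ and $L_i$ over all the levels. Define
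\begin{equation}\label{eq:lambda}
\eta_*:=\Bigl(\frac1{c_0\gamma}+C_0\sum_{i<N}b_i\Bigr)^{-1},\qquad
\lambda:=\frac{\eta_*}{C_0ND\,e^{C_0\ell+1}},
\end{equation}
and, starting from $\eta_N:=\lambda$,
\[
\eta_i:=(1+\kappa_i)\eta_{i+1}
+C_0\bigl(\chi_i\eta_{i+1}+b_i\eta_{i+1}^2+\lambda\bigr).
\]
If $\eta_{i+1}\le\eta_*$, then $\eta_i\le a_i\eta_{i+1}+C_0\lambda$ with
$a_i:=(1+\kappa_i)e^{C_0\chi_i+C_0b_i\eta_*}\ge1$. Since
$\prod_ia_i\le De^{C_0\ell+1}$, downward induction gives
$\eta_i\le C_0N\lambda De^{C_0\ell+1}=\eta_*$. In particular
\begin{equation}\label{eq:eta-small}
\lambda\le\eta_i\le c_0\gamma\quad\text{for all }i,\qquad N\lambda\le c_0\gamma .
\end{equation}
The exponents used in round $t$ are
\[
p_t(i):=(-1)^{t-i}\eta_i,\qquad\text{so that}\qquad p_{t\pm1}=-p_t .
\]
A level thus has a positive exponent when its replica is about to move towards
the cold end. The exponent decreases along the whole conveyor belt, and it is
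restored at level $1$.

If $f_t:=P_t^*f_0$, then $f_t=S_tB^2L^*B^2f_{t-1}$. Hence
\begin{equation}\label{eq:M}
Bf_t=M_t\,Bf_{t-1},\qquad M_t:=(BS_tB)(BL^*B),
\qquad\text{and}\qquad \|f_{t+1}\|\le\|B^2f_t\| .
\end{equation}
The $M_t$ are contractions of $L^2(\pi)$ that preserve $L^2_0(\pi)$. Below,
$\lambda-p_t$ is the vector with entries $\lambda-p_t(i)$.

\begin{lemma}\label{lem:round}
For every $s\in[0,1]$, every $t\ge1$ and every $g\in L^2(\pi)$,
\[
\|M_tg\|_{s(\lambda-p_t)}\le\|Bg\|_{sp_t}\le\|g\|_{sp_t},\qquad
\|M_t^*g\|_{s(\lambda-p_t)}\le\|g\|_{sp_t}.
\]
\end{lemma}

\begin{proof}
The operators $(BS_tB)BL^*$ and $M_t^*=(BLB)(BS_tB)$ are tensor products over
the pairs and the idle levels of round $t$. The norm of a tensor product of
operators between Hilbert spaces is the product of the norms, so it suffices
to treat each factor. On a pair $(i,i+1)$ we use Lemma~\ref{lem:factor} and
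Proposition~\ref{prop:gate} with $(s\eta_i,s\eta_{i+1},s\lambda)$ in place of
$(\eta,v,\lambda)$. These values satisfy \eqref{eq:admissible} because
$s^2\le s$. If level $N$ is idle, its exponent decreases from $s\lambda$ to
$0$. If level $1$ is idle, its exponent increases by
$s(2\eta_1+\lambda)\le3c_0\gamma$, and this is compensated by
$\|L_1\|_0^2\le e^{-\gamma/2}$.
\end{proof}

The norms in Lemma~\ref{lem:round} may differ from that of $L^2(\pi)$ by
factors exponential in $N$. We remove these factors by averaging over $s$. For
an integer $k\ge1$ let
\[
W_k(x):=\int_0^1ks^{k-1}e^{sx}\,\dif s,\qquad
\mathcal Z_{k,p}(g):=\int_0^1ks^{k-1}\|g\|^2_{sp}\,\dif s
=\sum_AW_k\bigl(p(A)\bigr)\|g_A\|^2 .
\]
Only $k=1$ is needed for the decay rate, and the larger values serve for the
mixing time. Note that $|p_t(A)|\le|A|\le N$.

\begin{lemma}\label{lem:W}
\begin{enumerate}
\item[\textup{(i)}] If $n\ge1$ and $x\ge-n$, then
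$W_k(x+\lambda n)\ge e^{\lambda(k\wedge n)/3}\,W_k(x)$.
\item[\textup{(ii)}] If $x\ge-N$, then $e^{-1}N^{-k}\le W_k(x)\le e^{x\vee0}$
and $W_k(x)\le eN^{2k}W_{2k}(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The derivative of $\log W_k$ at $x$ is the mean $\EE s$ under the density
proportional to $s^{k-1}e^{sx}$ on $[0,1]$. Integrating the derivative of
$s^k(1-s)e^{sx}$ gives
\[
k=(k+1)\,\EE s-x\,\EE[s(1-s)]\le(k+1+n)\,\EE s,\qquad x\ge-n .
\]
It remains to note that $kn/(k+1+n)\ge(k\wedge n)/3$.

(ii) The upper bound is clear, and the lower bound comes from $s\le1/N$. For
$x\le0$ they imply the last inequality. For $x\ge0$ one has
$W_k(x)\le W_{2k}(x)$, because the law $ks^{k-1}\dif s$ increases
stochastically with $k$.
\end{proof}

\begin{theorem}[Decay rate]\label{thm:decay}
There is a universal constant $C$ such that, under
Assumption~\ref{ass:main} and with
\begin{equation}\label{eq:T}
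T:=CDe^{C\ell}\,N\Bigl(\frac1\gamma+\sum_{i<N}\delta_i
+\frac1\gamma\sum_{i<N}\delta_i^2\Bigr),
\end{equation}
one has $\|P_t\|_0\le C\sqrt N\,e^{-t/T}$ for every $t\ge0$. In particular
$\lambda_\swap\ge1/T$.
\end{theorem}

\begin{proof}
Let $g$ be centred, so that $g_\varnothing=0$. Integrating the squares of the
inequalities of Lemma~\ref{lem:round} over $s$ and applying
Lemma~\ref{lem:W}\,(i) with $n=|A|$ gives
\begin{equation}\label{eq:one-step}
\mathcal Z_{1,p_{t+1}}(M_tg)\le e^{-\lambda/3}\mathcal Z_{1,p_t}(g),\qquad
\mathcal Z_{1,p_{t-1}}(M_t^*g)\le e^{-\lambda/3}\mathcal Z_{1,p_t}(g).
\end{equation}
By Lemma~\ref{lem:W}\,(ii), $\|g\|^2\le eN\mathcal Z_{1,p_t}(g)$ for every
$g$. In the other direction, $\mathcal Z_{1,p_t}(g)\le\|g\|^2$ if $g$ has only
components with $p_t(A)\le0$.

Fix $n\ge0$. Let $\Pi$ and $\Pi'$ be the orthogonal projections onto the
components $A\ne\varnothing$ with $p_{n+1}(A)\le0$ and with $p_{n+1}(A)>0$,
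respectively. The latter satisfy $p_n(A)<0$. Iterating the first inequality of
\eqref{eq:one-step} forwards from round $n+1$, and the second one backwards
from round $n$, we obtain
\[
\|M_{2n}\cdots M_{n+1}\Pi\|^2\le eNe^{-\lambda n/3},\qquad
\|\Pi'M_n\cdots M_1\|^2=\|M_1^*\cdots M_n^*\Pi'\|^2\le eNe^{-\lambda n/3}.
\]
On $L^2_0(\pi)$ we have $\Pi+\Pi'=I$. Inserting this sum between $M_{n+1}$
and $M_n$ gives
\[
\|M_{2n}\cdots M_1\|_0\le2\sqrt{eN}\,e^{-\lambda n/6}.
\]
By \eqref{eq:M}, the left-hand side bounds $\|P_t^*\|_0=\|P_t\|_0$ for
$t\ge2n+1$. Hence $\|P_t\|_0\le C\sqrt N\,e^{-\lambda t/12}$. Finally, by
\eqref{eq:lambda}, $12/\lambda\le T$ if the constant in \eqref{eq:T} is large
enough.
\end{proof}

With $\Lambda:=N\max_i\delta_i$ this is \eqref{eq:intro-main}. Once
$N\ge\Lambda^2$, the bound is $N(\Lambda+1/\gamma)$ up to the factor
$CDe^{C\ell}$. The local relaxation time and the rejections therefore add.
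They would multiply if one imitated efficient local exploration by performing
$1/\gamma$ local moves in each round.

\begin{corollary}[Gibbs ladders]\label{cor:gibbs}
Let $\pi_i\propto e^{-\beta_iH}\pi_1$ with $\beta_i=(i-1)/(N-1)$, and let
$N\ge2\sigma+1$ for a number $\sigma$ as follows.
\begin{enumerate}
\item[\textup{(i)}] Suppose that \textup{(M1)} and \textup{(M2)} hold, and that
$\EE_{\pi_i\otimes\pi_{i+1}}[(H(x)-H(y))^2\mid\MM\otimes\MM]\le\sigma^2$ for
every $i$. Then
\[
T\le CDe^{C\ell}\Bigl(N\sigma+\frac{N+\sigma^2}\gamma\Bigr),
\qquad \log D\vee\ell\le2\sigma .
\]
\item[\textup{(ii)}] Suppose that $\sup H-\inf H\le\sigma$ and that $K_1$ draws
independent samples from $\pi_1$. Then Theorem~\ref{thm:decay} applies with
$T\le Ce^{C\sigma}N$, whatever the local kernels $K_2,\dots,K_N$.
\end{enumerate}
\end{corollary}

\begin{proof}
Since $\omega_i(x,y)\le|H(x)-H(y)|/(N-1)$, we have
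$\delta_i\le\sigma/(N-1)\le\frac12$, and (i) follows from \eqref{eq:T} and
Lemma~\ref{lem:weights}\,(i). For (ii), take the whole $\sigma$-algebra as
$\MM$, and $\gamma=1$.
\end{proof}

\subsection{Consequence for mixing times}

A product initial law typically has a density whose norm is exponential in
$N$. The direct use of Theorem~\ref{thm:decay} would then give a mixing time
of order $NT$, which is again quadratic. The weighted norms give more, because
the components that depend on many levels decay faster.

\begin{theorem}[Mixing time]\label{thm:mixing}
Let Assumption~\ref{ass:main} hold, with $\MM$ generated by a finite partition
whose cells have mass at least $w>0$ under every $\pi_i$. Let the initial law
have a density $f_0\in L^2(\pi)$, let $f_t$ be the density after $t$ rounds,
and let $\varepsilon\in(0,1)$. Then $\|f_t-1\|\le\varepsilon$, and hence the
total variation distance to $\pi$ is at most $\varepsilon$, whenever
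\[
t\ge\frac C\gamma\log\|f_0\|
+CT\Bigl(\log N\,\log\frac Nw+\log\frac1\varepsilon\Bigr).
\]
\end{theorem}

\begin{proof}
See Appendix~\ref{app:mixing}.
\end{proof}

If $E$ is finite and the chain starts from an arbitrary configuration, the
first term is at most $CN\gamma^{-1}\log(1/\min_{i,x}\pi_i(x))$. For a fixed
model as in Corollary~\ref{cor:gibbs}, the mixing time is then $O(N\log^2N)$.

\begin{remark}\label{rem:limits}
The value $\frac12$ in (M3) serves only to bound $\bar\alpha$ and $\rho$, and
any number less than one would do, with constants depending on it. The
dependence of $T$ on $N$, $\gamma$ and $\max_i\delta_i$ is optimal
(Section~\ref{sec:bench}). We do not know whether the factor $e^{C\ell}$, or
the prefactor $\sqrt N$, is necessary.
\end{remark}

\section{Round trips}\label{sec:trips}

We now pass to the switching description, in which the replicas keep their
configurations and an accepted exchange interchanges their levels. A replica
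completes a \emph{round trip} when, having been idle at level $1$ and later at
level $N$, it is idle at level $1$ again. The chain starts from $\pi$, and
$\mathsf R_t$ is the expected number of round trips completed by all the
replicas in $t$ rounds.

Assumption~\ref{ass:main} is not used in this section. Instead, let $\HH$ be a
$\sigma$-algebra for which all the ratios $h_{i+1}/h_i$ are measurable. For a
Gibbs ladder we take the one generated by the energy.

\begin{assumption}[Relaxation of the energy]\label{ass:energy}
There is $\gamma_H\in(0,1]$ such that, for every $i$ and every
$f\in L^2_0(\pi_i)$,
\[
\|K_if\|^2\le\|f\|^2-\gamma_H\,\bigl\|\EE_{\pi_i}[f\mid\HH]\bigr\|^2 .
\]
\end{assumption}

The value $\gamma_H=1$ means that $K_i$ maps every function of the energy to a
constant, which is efficient local exploration in the strong form of
\cite{surjanovic}. The assumption follows from (M1), with $\gamma_H=\gamma$,
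when $\HH$ and $\MM$ are independent under every $\pi_i$. This covers a single
mode, and modes related by a symmetry of the ladder. With means and variances
taken under $\pi_i\otimes\pi_{i+1}$, we set
\[
r_i:=\EE\,\omega_i,\qquad
R:=1+\sum_{i<N}\frac{r_i}{1-r_i},\qquad
\mathcal E:=\frac{1-\gamma_H}{\gamma_H}\sum_{i<N}\frac{\Var(\omega_i)}{(1-r_i)^2}.
\]

\begin{theorem}[Round-trip rate]\label{thm:trips}
Under Assumption~\ref{ass:energy}, every limit point $\varrho$ of
$\mathsf R_t/t$ as $t\to\infty$ is positive and satisfies
\eqref{eq:intro-trips}.
\end{theorem}

\begin{proof}
Initially all the replicas are red. A replica is painted blue whenever it is
idle at level $N$, and red whenever it is idle at level $1$. Consider the
first $2n$ rounds, and let $nj$ be the expected number of changes from blue to
red. Both $\mathsf R_{2n}$ and the expected number of changes from red to blue
differ from $nj$ by at most $N$. Below, $o(1)$ refers to $n\to\infty$.

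\emph{A bound on the dissipation.} The operations of one round on disjoint
levels commute, so we may execute them in sequence. For each pair we perform
its two local moves and then its exchange, and for each idle level its local
move and its painting. After each operation the configuration has law $\pi$.
Let $u_k$ be the conditional probability, given the current configuration,
that the replica at level $k$ is red, and let
$\Psi:=\sum_k\pi(u_k(1-u_k))\in[0,N/4]$.

A local move with kernel $J$ replaces each $u_k$ by $J^*u_k$. By detailed
balance, the exchange of $(i,i+1)$ replaces $u_k$ by
$\omega_iu_k+\alpha_i\,u_{k'}\circ\tau$, where $\tau$ acts on the coordinates
$i$ and $i+1$, and $k'$ is the image of $k$ under their transposition. Both
operations preserve $\sum_k\pi(u_k)$ and, by Jensen's inequality, do not
increase $\sum_k\|u_k\|^2$. Thus they do not decrease $\Psi$. Painting at
level $1$ sets $u_1=1$ and lowers $\Psi$ by at most $\pi(1-u_1)$, which is the
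probability of a change from blue to red. Likewise, painting at level $N$
lowers $\Psi$ by at most the probability of a change from red to blue. The
total increase of $\Psi$ caused by local moves is therefore at most $2nj+2N$.

\emph{One exchange.} Consider an attempt on $(i,i+1)$. Let $\Delta$ be the
increase of $\Psi$ in the preceding move $J=K_i\otimes K_{i+1}$, and let the
$u_k$ be taken just after this move. On the coordinates $i$ and $i+1$, let
$\Pi$ be the orthogonal projection onto the centred $\HH\otimes\HH$-measurable
functions, extended by the identity on the other coordinates. Tensorising
Assumption~\ref{ass:energy} gives $J^*J\le I-\gamma_H\Pi$. For $\gamma_H<1$
this says that $J(I-\gamma_H\Pi)^{-1/2}$ is a contraction. So is its adjoint,
that is,
\[
\|\Pi J^*f\|^2\le\frac{1-\gamma_H}{\gamma_H}\bigl(\|f\|^2-\|J^*f\|^2\bigr),
\]
and the case $\gamma_H=1$ follows by a limit. Since $\alpha_i-\pi(\alpha_i)$
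lies in the range of $\Pi$, the covariance
$\mathfrak c:=\Cov_\pi(\alpha_i,u_i-u_{i+1})$ satisfies
\begin{equation}\label{eq:cov}
\mathfrak c^2\le2\,\frac{1-\gamma_H}{\gamma_H}\,\Var(\omega_i)\,\Delta .
\end{equation}
Let $a:=\pi(u_i)$, and let $a'$ be the probability that level $i+1$ is red
after the attempt. The expected net number of red replicas that move from $i$
to $i+1$ is
\[
\mathfrak j=\pi\bigl(\alpha_i(u_i-u_{i+1})\bigr)
=(1-r_i)\bigl(a-\pi(u_{i+1})\bigr)+\mathfrak c ,
\]
and $a'=\pi(u_{i+1})+\mathfrak j$. Eliminating $\pi(u_{i+1})$ gives
\begin{equation}\label{eq:ohm}
a-a'=\frac{r_i\,\mathfrak j-\mathfrak c}{1-r_i}.
\end{equation}

\emph{Summation.} We average \eqref{eq:ohm} over the $n$ attempts on each
pair and sum over the pairs. Counting the red replicas at the levels
$i+1,\dots,N$ shows that the average of $\mathfrak j$ is $j+o(1)$ for every
$i$. The left-hand sides telescope, because $a'$ for the pair $(i,i+1)$ is $a$
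for the pair $(i+1,i+2)$ in the next round. For the first pair $a=1$. For the
last pair, $a'$ is the probability of a change from red to blue in the next
round, whose average is $j+o(1)$. With $\bar{\mathfrak c}_i$ the average of
$\mathfrak c$ on the $i$-th pair, we obtain
\[
jR-1=\sum_{i<N}\frac{\bar{\mathfrak c}_i}{1-r_i}+o(1).
\]
The averages of $\Delta$ sum to at most $2j+o(1)$. By \eqref{eq:cov} and the
Cauchy--Schwarz inequality, $|jR-1|\le2\sqrt{\mathcal Ej}+o(1)$. Along a
subsequence $j\to2\varrho$. Hence $\varrho>0$, and $z:=1/(2\varrho)$ satisfies
$|z-R|\le2\sqrt{\mathcal Ez}$. Solving for $\sqrt z$ gives
\eqref{eq:intro-trips}.
\end{proof}

For $\gamma_H=1$ we recover the formula $\varrho=1/(2R)$ of
\cite[Theorem~1]{syed}. On the uniform ladders of Corollary~\ref{cor:gibbs}
one has $\mathcal E\le4\sigma^2/(\gamma_H(N-1))$. If $\sigma$ and $\gamma_H$
can be chosen independently of $N$, then $2\varrho R\to1$ as $N\to\infty$,
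however small $\gamma_H$ is. Refining the ladder thus makes the formula
asymptotically exact with a single local move per round. The theorem says
nothing when the local kernels cannot leave modes in which the energy has
different laws, a case that Theorem~\ref{thm:decay} does cover.

\section{Lower bounds and a Gaussian benchmark}\label{sec:bench}

We first compare with the reversible scheme, in which the parity is drawn by a
fair coin. Its kernel is $K\bar S$ with $\bar S:=\frac12(S_1+S_2)$, and a round
has the same cost as before.

\begin{proposition}\label{prop:reversible}
Let the $K_i$ be reversible and non-negative definite. Suppose that a
measurable set $M\subset E$ satisfies, for every $i>N/2$,
\[
\pi_i(M)\,\pi_i(M^c)\ge v>0,\qquad\int_MK_i(x,M^c)\,\pi_i(\dif x)\le\vartheta .
\]
Then the spectral radius of $K\bar S$ on $L^2_0(\pi)$ is at least
$1-C(N^{-2}+\vartheta)/v$.
\end{proposition}

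\begin{proof}
Let $F(\mathbf x):=\sum_i(i-N/2)_+\,(\mathbf 1_M(x^i)-\pi_i(M))$, so that
$\|F\|^2\ge vN^3/24$. Its terms are independent and centred, and one exchange
changes $F$ by at most $1$. Hence
\[
e_S:=\langle F,(I-\bar S)F\rangle\le N,\qquad
e_K:=\langle F,(I-K)F\rangle\le N^3\vartheta .
\]
The function $G:=K^{1/2}F$ satisfies $\|G\|^2=\|F\|^2-e_K$ and
$\|F-G\|^2\le e_K$. Since $0\le I-\bar S\le2I$, we get
$\langle G,(I-\bar S)G\rangle\le2e_S+4e_K$, and therefore
\[
\langle F,K^{1/2}\bar SK^{1/2}F\rangle\ge\|F\|^2-2e_S-5e_K .
\]
The self-adjoint operator $K^{1/2}\bar SK^{1/2}$ has the same spectral radius
on $L^2_0(\pi)$ as $K\bar S$.
\end{proof}

When $\vartheta\le N^{-2}$ and $v$ is of order one, the reversible scheme thus
needs order $N^2$ rounds to relax. The bound of Theorem~\ref{thm:decay} is
linear in $N$ and does not involve $\vartheta$.

The following model has two symmetric modes that communicate only at the
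hottest level, and a Gaussian energy.

\begin{definition}[Gaussian benchmark]\label{def:bench}
Let $E=\RR\times\{-1,1\}$, $0<a\le\frac13$, $0<\gamma\le\frac12$ and
$q\in\{\gamma,1\}$. Let $\pi_i$ be the product of $\mathcal N(ia,1)$ and the
uniform law on the sign. The kernel $K_i$ resamples the real coordinate from
$\mathcal N(ia,1)$ with probability $q$ and otherwise leaves it unchanged. The
kernel $K_1$ also resamples the sign, independently, with probability
$\gamma$. The other kernels keep the sign.
\end{definition}

Let $\MM$ be generated by the sign. For real coordinates $x$ and $y$ we have
$\omega_i=(1-e^{-a(y-x)})_+$, with $y-x\sim\mathcal N(a,2)$. Thus $r_i=r$ does
not depend on $i$, and $ca\le r\le\delta_i\le\frac32a$. For both values of $q$,
Assumption~\ref{ass:main} holds with the constant $\gamma$, and $D=1$,
$\ell=0$. The time $T$ of Theorem~\ref{thm:decay} is therefore of the order of
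\[
\frac N\gamma+N^2a+\frac{N^2a^2}\gamma .
\]

\begin{proposition}\label{prop:sharp}
In the benchmark of Definition~\ref{def:bench},
\[
\frac1{\lambda_\swap}\ge c\Bigl(\frac N\gamma+\frac{N^2a^2}\gamma\Bigr)
\quad\text{if }q=\gamma,\qquad\qquad
\frac1{\lambda_\swap}\ge cN^2a\quad\text{if }q=1 .
\]
Consequently, for all $N$, $a$ and $\gamma$, one of the two models satisfies
$1/T\le\lambda_\swap\le C/T$.
\end{proposition}

\begin{proof}
See Appendix~\ref{app:sharp}.
\end{proof}

The three terms correspond to three ways in which a replica can keep its sign.
It spends only a fraction $1/N$ of its time at the hottest level, which gives
$N/\gamma$. Rejections make its motion diffusive beyond the scale $1/a$, which
gives $N^2a$. Finally, its energy has to travel a distance $Na$ by steps of
order one made at rate $\gamma$, which gives $N^2a^2/\gamma$. The idealised
model of efficient local exploration corresponds to $\gamma$ of order one,
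where the total is of order $N+N^2a$.

\appendix

\section{Proof of Theorem~\ref{thm:mixing}}\label{app:mixing}

\emph{Burn-in.} The function $Qf_t$ is a probability density that is constant
on cells of mass at least $w^N$, so $\|Qf_t\|^2\le w^{-N}$. In the same way,
$(Qf_t)_A$ is an orthogonal projection of the density of the modes at the
levels in $A$, so
\begin{equation}\label{eq:low-degree}
\|(Qf_t)_A\|^2\le w^{-|A|}.
\end{equation}
By \eqref{eq:M},
$\|f_{t+1}\|^2\le\|Bf_t\|^2\le e^{-\gamma/8}\|f_t\|^2+(1-e^{-\gamma/8})w^{-N}$.
Hence $\|f_{t_0}\|^2\le2w^{-N}$ for
$t_0:=\lceil16\gamma^{-1}\log\|f_0\|\rceil$.

\emph{A recursion.} Put $g_t:=B(f_t-1)$, so that $g_t=M_tg_{t-1}$, and let
\[
Y_k(t):=\mathcal Z_{k,p_{t+1}}(Bg_t),\qquad\Gamma:=eN/w .
\]
We claim that, for $1\le k\le2N$,
\begin{equation}\label{eq:recursion}
Y_k(t)\le e^{-\lambda k/3}\,Y_k(t-1)
+\bigl(1-e^{-\lambda k/3}\bigr)\,\Gamma^k\,\mathbf 1_{\{k>1\}} .
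\end{equation}
Integrating the square of the first inequality of Lemma~\ref{lem:round} against
$ks^{k-1}\dif s$ gives
\begin{equation}\label{eq:shifted}
\sum_{A\ne\varnothing}W_k\bigl(p_{t+1}(A)+\lambda|A|\bigr)\,\|(g_t)_A\|^2\le Y_k(t-1).
\end{equation}
Split $g_t$ into the orthogonal pieces $Q(g_t)_A$ and $(I-Q)(g_t)_A$, and
compare the contribution of each piece to $Y_k(t)$ with its contribution to
the left-hand side of \eqref{eq:shifted}. For a piece $(I-Q)(g_t)_A$, the
operator $B$ makes the ratio at most $e^{-\gamma/8}$, and this is at most
$e^{-\lambda k/3}$ by \eqref{eq:eta-small}. For a piece $Q(g_t)_A$ with
$|A|\ge k$, the ratio is at most $e^{-\lambda k/3}$ by Lemma~\ref{lem:W}\,(i).
For the remaining pieces the ratio is at most $1$. By \eqref{eq:low-degree}
and Lemma~\ref{lem:W}\,(ii), their total contribution to $Y_k(t)$ is at most
\[
\sum_{0<|A|<k}(e/w)^{|A|}\le\sum_{n=1}^{k-1}\Gamma^n\le\Gamma^k\,\mathbf 1_{\{k>1\}} .
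\]
This proves \eqref{eq:recursion}.

\emph{Descent in $k$.} Let $k_0$ be the power of two in $[N,2N)$. Then
$Y_{k_0}(t_0)\le2e^Nw^{-N}\le\Gamma^{6k_0}$. Suppose that $Y_k\le\Gamma^{6k}$
at some time, where $k\ge2$ is a power of two. By \eqref{eq:recursion}, after
$\lceil15\lambda^{-1}\log\Gamma\rceil$ further rounds we have
$Y_k\le2\Gamma^k$. At that time Lemma~\ref{lem:W}\,(ii) gives
\[
Y_{k/2}\le eN^kY_k\le\Gamma^{3k}=\Gamma^{6(k/2)} .
\]
After $\log_2k_0$ such stages we reach a time $t_1$ with
$Y_1(t_1)\le\Gamma^6$. For $t\ge t_1$, \eqref{eq:M},
Lemma~\ref{lem:W}\,(ii) and \eqref{eq:recursion} with $k=1$ give
\[
\|f_{t+1}-1\|^2\le\|Bg_t\|^2\le eN\,Y_1(t)\le\Gamma^7e^{-\lambda(t-t_1)/3}.
\]
Since $1/\lambda\le T$, the theorem follows.\qed

\section{Proof of Proposition~\ref{prop:sharp}}\label{app:sharp}

Start the chain from $\pi$ and tag a uniformly chosen replica. Let $I_t$ be its
level and $\mathbf z_t\in\RR^N$ the real coordinates, listed by level. The pair
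$(\mathbf z_t,I_t)$ is a Markov chain that does not depend on the signs, and we
denote its law by $\PP$. Its initial law is the product of the Gaussian laws
and the uniform law on $[N]$. This law is preserved by the local moves and, by
detailed balance, by the exchanges, as for the lift of \cite{diaz}. Let
$\mathsf L_t$ be the number of rounds up to $t$ that the tagged replica begins
at level $1$.

Let $F$ be the sum of the $N$ signs. It is centred, $\|F\|^2=N$, and
$\langle F,P_tF\rangle=N\,\EE(1-\gamma)^{\mathsf L_t}$. Since
$1-\gamma\ge e^{-2\gamma}$, Jensen's inequality gives, for every law $\PP'$ on
the paths of $(\mathbf z,I)$, or of $I$ alone,
\begin{equation}\label{eq:variational}
-\log\|P_t\|_0\le-\log\EE\,e^{-2\gamma\mathsf L_t}
\le2\gamma\,\EE'\mathsf L_t+\mathrm{KL}_t(\PP'\,\|\,\PP),
\end{equation}
where $\mathrm{KL}_t$ is the relative entropy over the first $t$ rounds. We
make three choices of $\PP'$.

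\emph{No change of law.} For $\PP'=\PP$ we have $\EE\,\mathsf L_t=t/N$, so
$\lambda_\swap\le2\gamma/N$.

\emph{Tilting the energy, for $q=\gamma$.} Let
$m_i:=\pi_i(z^2)=1+i^2a^2$ and $\mathfrak m:=\sum_im_i\ge N^3a^2/3$. Under
$\PP'$ the initial law is tilted by $(z^I)^2$. Moreover, when the tagged
replica resamples its real coordinate at level $i$, it uses the law
$z^2\pi_i(\dif z)/m_i$. All other transitions are unchanged. The tilted law is
preserved by these local moves, because given $I=i$ it is a product whose
$i$-th factor is the new resampling law. It is also preserved by the
exchanges, because they do not change $z^I$. Thus $\PP'(I_t=i)=m_i/\mathfrak m$
at all times.

By the Gaussian logarithmic Sobolev inequality
$\mathrm{Ent}(g^2)\le2\,\EE\,g'^2$ \cite[Proposition~5.5.1]{bgl} with
$g(z)=z$, the relative entropy of the new resampling law with respect to the
old one is at most $2/m_i$. By convexity, one round then contributes at most
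$\sum_i(m_i/\mathfrak m)(2\gamma/m_i)=2\gamma N/\mathfrak m$ to
$\mathrm{KL}_t$. The initial relative entropy is finite, so
\eqref{eq:variational} yields
\[
\lambda_\swap\le\frac{2\gamma m_1}{\mathfrak m}+\frac{2\gamma N}{\mathfrak m}
\le\frac{C\gamma}{N^2a^2}.
\]

\emph{Tilting the rejections, for $q=1$.} Now $I_t$ is itself a Markov chain,
which crosses the pair that contains it with probability $1-r$. Under $\PP'$
let $\PP'(I_0=i+1)=i^2/\mathfrak n$ for $0\le i<N$, where
$\mathfrak n:=\sum_{i<N}i^2\ge cN^3$. Let the step from $i+1$ to $i$ be
accepted with probability $(1-r)(i-1)^2/i^2$, and the opposite step still with
probability $1-r$. In every round these probabilities are in detailed balance
with the initial law. That law is therefore stationary, and $\mathsf L_t=0$
almost surely.

At level $i+1$ the acceptance probability has changed by at most $2(1-r)/i$.
The relative entropy of that step is bounded by its $\chi^2$ divergence, hence
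by $4/(ri^2)$. Therefore \eqref{eq:variational} gives
\[
\lambda_\swap\le\frac{4N}{r\,\mathfrak n}\le\frac C{N^2a}.
\]
Together with Theorem~\ref{thm:decay}, the three bounds prove the
proposition.\qed

\end{document}
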